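\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\rG}{{\rm G}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\mg}{\mathfrak g}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\dd}{{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lm}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{remark}[teo]{Remark}

\begin{document}

\title{Infinitely many characteristic $\rG_2$-instantons on the $7$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many pairwise non-homothetic $\rG_2$-structures on $S^7$ whose characteristic connection is a $\rG_2$-instanton with holonomy $\rG_2$ and non-parallel torsion. The curvature of these connections is not pair symmetric, and the metrics are not homogeneous. Hence the rigidity known for coclosed $\rG_2$-structures fails for conformally coclosed ones, even on a fixed compact manifold and after allowing finitely many exceptions. We also obtain continuous families of complete examples on $\R^7$ and on $\R\times N$, for every compact nearly K\"ahler $6$-manifold $N$.
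\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gauge theory in dimension seven, as put forward by Donaldson and Thomas \cite{DT}, concerns connections on a manifold with a $\rG_2$-structure $\varphi$ whose curvature $R$ satisfies
\begin{equation}\label{eq:inst}
R\wedge\star\varphi=0.
\end{equation}
These are the \emph{$\rG_2$-instantons}. They also appear in heterotic supergravity, where $\varphi$ is conformally coclosed and an instanton on the tangent bundle is part of the data \cite{FIUV}.

The first candidate for such an instanton is the \emph{characteristic connection} $\nabla$, which preserves $\varphi$ and has totally skew-symmetric torsion $T$ \cite{FI}. Its curvature takes values in $\mg_2$. It therefore solves \eqref{eq:inst} whenever it is \emph{pair symmetric}, that is, $R(X,Y,Z,W)=R(Z,W,X,Y)$. Pair symmetry holds exactly when $T$ is a Killing $3$-form \cite{Iv02}, and in particular when $\nabla T=0$. This explains the instantons on nearly parallel manifolds \cite{HN} and on Heisenberg nilmanifolds \cite{FIUV}.

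Several results say that there are no others. Clarke, del Barco and Moreno \cite{CdBM} treated left-invariant coclosed structures on $2$-step nilpotent Lie groups. They showed that if $\nabla$ is an instanton, then $\nabla T=0$ and the metric is naturally reductive. Ivanov, Petkov and Ugarte \cite{IPU} asked when the instanton condition implies $\nabla T=0$ in general. They proved that it does when the Lee form is $\nabla$-parallel, which covers all coclosed structures. They also proved it on compact manifolds when the Lee form is coclosed and $\langle\dd\varphi,\star\varphi\rangle$ is constant. Structures with parallel torsion are in turn described in \cite{Fr,MS}.

One exception has long been available. The flat Cartan--Schouten connection on the round $S^7$ is a characteristic connection with non-parallel torsion, as explained by Agricola and Friedrich \cite{AF}. Its curvature is trivially pair symmetric. This leaves two natural questions. On a compact manifold, does the instanton condition force $\nabla T=0$ apart from finitely many exceptions? Does it at least force pair symmetry? Our main result answers both in the negative.

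\begin{teo}\label{teo:main}
For every integer $k\geq1$ there is a smooth, conformally coclosed $\rG_2$-structure $\varphi_k$ on $S^7\subset\R\oplus\R^7$, invariant under $\rG_2$, with the following properties.
\begin{enumerate}
\item The characteristic connection is a $\rG_2$-instanton, and its holonomy group is $\rG_2$.
\item Its curvature is not pair symmetric. In particular, $T$ is neither parallel nor a Killing form.
\item The induced metric is not homogeneous, and so it is not naturally reductive.
\item The contraction of $T$ with the unit normal of the $6$-dimensional orbits vanishes on exactly $k$ of these orbits.
\end{enumerate}
The structures $\varphi_k$ are pairwise non-homothetic, and their metrics fall into infinitely many homothety classes.
\end{teo}

Here two structures are \emph{homothetic} if a diffeomorphism takes one to a constant multiple of the other. On non-compact manifolds the examples come in continuous families.

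\begin{teo}\label{teo:complete}
There are complete, conformally coclosed $\rG_2$-structures with asymptotically cylindrical metric which satisfy {\rm(1)} and {\rm(2)} of Theorem \ref{teo:main}, in each of the following cases:
\begin{enumerate}
\item on $\R^7$, a one-parameter family of pairwise non-homothetic structures;
\item on $\R\times N$, for any compact strict nearly K\"ahler $6$-manifold $N$, a family parametrised by a punctured disc.
\end{enumerate}
\end{teo}

As far as we know, these are the first characteristic $\rG_2$-instantons whose curvature is not pair symmetric, and the $\varphi_k$ are the first compact non-flat ones with $\nabla T\neq0$. We do not classify all characteristic instantons, and we do not address the heterotic Bianchi identity.

For a general $\rG_2$-structure, asking $\nabla$ to be an instanton is an overdetermined problem. Our starting point is that it becomes determined for warped products over nearly K\"ahler manifolds, provided the phase of the complex volume form may vary. These warped structures go back to Cleyton and Swann \cite{CS} and Cleyton and Ivanov \cite{CI}. Connections of the form \eqref{eq:conn} below were studied by Harland, Ivanova, Lechtenfeld and Popov \cite{HILP}, for two fixed $\rG_2$-structures on the cylinder. In our problem the structure and the connection are coupled, and they satisfy a flow in $\R^3$. We find its heteroclinic orbits by shooting and counting zeros, a method used by Smoller and Wasserman \cite{SW} for the Einstein--Yang--Mills equations and by Bizo\'n \cite{Bi} for harmonic maps.

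The paper is organised as follows. Section \ref{sec:prelim} fixes conventions. Section \ref{sec:red} reduces the instanton condition to the flow and identifies the solutions that close up smoothly. Theorem \ref{teo:main} is proved in Section \ref{sec:sphere}. Section \ref{sec:ex} contains explicit examples and the proof of Theorem \ref{teo:complete}. The estimates for the flow are collected in Section \ref{sec:ode}, which uses only the equations of \S\ref{ss:ode}.

\section{$\rG_2$-Structures on Warped Products}\label{sec:prelim}

\subsection{Preliminaries on $\rG_2$-Structures}
A $\rG_2$-structure is a $3$-form pointwise equivalent to
\[
\varphi_0=e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245}.
\]
It determines a metric $g$, an orientation and the $4$-form $\psi=\star\varphi$. A $2$-form $\beta$ satisfies $\beta\wedge\psi=0$ if and only if it lies in $\mg_2\subset\Lambda^2$, that is, if and only if it is orthogonal to $X\lrcorner\varphi$ for every vector $X$.

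By \cite{FI}, there is a $3$-form $T$ such that
\[
g(\nabla_XY,Z)=g(\nabla^g_XY,Z)+\tfrac12T(X,Y,Z)
\]
satisfies $\nabla\varphi=0$ if and only if $\dd\psi=4\tau_1\wedge\psi$ for some $1$-form $\tau_1$. The form $T$ is then unique, and $\nabla$ is the characteristic connection. If $\tau_1=\dd f$, then $e^{-3f}\varphi$ is coclosed. We write $R(X,Y,Z,W)=g(R(X,Y)Z,W)$, where $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

\subsection{Geometry of Nearly K\"ahler $6$-Manifolds}
Let $(N,h,J,\omega,\Omega)$ be a strict nearly K\"ahler $6$-manifold, with $\omega=h(J\cdot,\cdot)$ and $\Omega=\Omega_++i\Omega_-$ of type $(3,0)$, normalised by
\[
\dd\omega=3\Omega_+,\qquad \dd\Omega_-=-2\omega^2.
\]
Complex numbers act on $TN$ through $J$. Define $B$ by $h(B(X,Y),Z)=\Omega_-(X,Y,Z)$. It is complex antilinear in each argument. Since $X\lrcorner\Omega_+=JX\lrcorner\Omega_-$, in an orthonormal basis we have
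\begin{equation}\label{eq:contr}
\sum_{i<j}\Omega_+(X,e_i,e_j)B(e_i,e_j)=2JX,\qquad \sum_{i<j}\omega(e_i,e_j)B(e_i,e_j)=0.
\end{equation}
The canonical connection $\bar\nabla=\nabla^h-\frac12B$ preserves $h$, $J$ and $\Omega$. Its torsion $-B$ is therefore parallel, so its curvature $\bar R$ is pair symmetric and lies in $\su(3)\otimes\su(3)$; see \cite{FI,HN}.

Let $\mathcal V=\R n\oplus TN$, where $n$ is a unit section, with the $\rG_2$-form $\varphi_0=n\wedge\omega+\Omega_+$. For $X\in TN$ define a skew-symmetric endomorphism $\iota(X)$ of $\mathcal V$ by
\[
\iota(X)n=X,\qquad \iota(X)Y=-h(X,Y)n+\tfrac12B(X,Y).
\]
The associated $2$-form is $n\wedge X+\frac12X\lrcorner\Omega_-$. By \eqref{eq:contr} it is orthogonal to $n\lrcorner\varphi_0=\omega$ and to $Z\lrcorner\varphi_0=-n\wedge JZ+Z\lrcorner\Omega_+$. Hence $\mg_2=\su(3)\oplus\iota(TN)$, where $\su(3)$ is the annihilator of $n$. Evaluating on $n$ shows that
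\begin{equation}\label{eq:bracket}
[\iota(X),\iota(Y)]=Q(X,Y)+\iota(B(X,Y)),\qquad Q(X,Y)\in\su(3).
\end{equation}
The map $Q$ is $\SU(3)$-equivariant, so $Q\in\su(3)\otimes\su(3)$ by Schur's lemma. The subalgebra generated by $\iota(TN)$ is a non-zero ideal of the simple Lie algebra $\mg_2$, and hence it is all of $\mg_2$.

Given functions $\rho>0$ and $\theta$ on an interval $I$ with coordinate $r$, consider on $I\times N$ the $\rG_2$-structure
\begin{equation}\label{eq:phi}
\varphi=\rho^2\,\dd r\wedge\omega+\rho^3\Re(e^{i\theta}\Omega).
\end{equation}
It has $g=\dd r^2+\rho^2h$ and $\psi=\frac12\rho^4\omega^2-\rho^3\dd r\wedge\Im(e^{i\theta}\Omega)$. Set
\[
x=\rho',\qquad y=\tfrac13\rho\,\theta',\qquad \zeta=x+iy.
\]
Then $\dd\psi=4\tau_1\wedge\psi$ with $\tau_1=\rho^{-1}(x-\cos\theta)\,\dd r$. Thus $\varphi$ is conformally coclosed.

\section{The Instanton Condition for Warped Products}\label{sec:red}

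\subsection{The Characteristic Connection}
Pull $\mathcal V$ and $\bar\nabla$ back to $I\times N$, with $\bar\nabla n=0$. Let $\Phi:\mathcal V\to T(I\times N)$ be the isometry given by $\Phi n=\partial_r$ and $\Phi X=\rho^{-1}e^{-i\theta/3}X$. It satisfies $\Phi^*\varphi=\varphi_0$.

\begin{lm}\label{lm:conn}
The characteristic connection of \eqref{eq:phi} has torsion
\begin{equation}\label{eq:T}
T=2\rho y\,\dd r\wedge\omega+\rho^2\Im\big((e^{i\theta}\bar\zeta-1)\Omega\big).
\end{equation}
With $z=e^{i\theta/3}\bar\zeta$, it is given by
\begin{equation}\label{eq:conn}
\Phi^{-1}\nabla_{\partial_r}\Phi=\bar\nabla_{\partial_r},\qquad \Phi^{-1}\nabla_X\Phi=\bar\nabla_X+\iota(zX),\quad X\in TN.
\end{equation}
\end{lm}

\begin{proof}
Define $\nabla=\nabla^g+\frac12T$ using \eqref{eq:T}. For vector fields $X,Y,Z$ on $N$, the formulas for the Levi-Civita connection of a warped product give
\begin{gather*}
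\nabla_{\partial_r}\partial_r=0,\qquad \nabla_{\partial_r}X=\rho^{-1}\zeta X,\qquad \nabla_X\partial_r=\rho^{-1}\bar\zeta X,\\
\rho^{-2}g(\nabla_XY,Z)=h(\bar\nabla_XY,Z)+\tfrac12\Im\big(e^{i\theta}\bar\zeta\,\Omega(X,Y,Z)\big).
\end{gather*}
The first line yields $\nabla_{\partial_r}\Phi X=0$ and $\Phi^{-1}\nabla_X\partial_r=zX$. The second yields
\[
g(\nabla_X\Phi Y,\Phi Z)=h(\bar\nabla_XY,Z)+\tfrac12\Omega_-(zX,Y,Z).
\]
As $\nabla$ is metric, \eqref{eq:conn} follows. Since $\iota$ takes values in $\mg_2$, we get $\nabla\varphi=0$. By uniqueness, $\nabla$ is the characteristic connection.
\end{proof}

\subsection{Necessary and Sufficient Conditions}\label{ss:ode}
Introduce the variable $t$ by $\dd t=\dd r/\rho$, and denote $t$-derivatives by a dot. Put
\[
\kappa=\zeta^2-e^{i\theta}\bar\zeta,\qquad \Gamma=\Im\kappa=2xy-x\sin\theta+y\cos\theta.
\]

\begin{pro}\label{pro:ode}
The characteristic connection of \eqref{eq:phi} is a $\rG_2$-instanton if and only if
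\begin{equation}\label{eq:ode}
\left\{\begin{aligned}
\dot x&=2x^2-3y^2-2x\cos\theta-2y\sin\theta,\\
\dot y&=-3xy+2x\sin\theta-2y\cos\theta,\\
\dot\theta&=3y.
\end{aligned}\right.
\end{equation}
If this holds and $\Gamma\not\equiv0$, then the holonomy group of $\nabla$ is $\rG_2$ and $R$ is not pair symmetric.
\end{pro}

\begin{proof}
We identify endomorphisms through $\Phi$. The tensors $\iota$ and $B$ are $\bar\nabla$-parallel, and $\bar\nabla$ has torsion $-B$. So \eqref{eq:bracket} and \eqref{eq:conn} give
\[
R(\partial_r,X)=\iota(z'X),\qquad R(X,Y)=\bar R(X,Y)+|z|^2Q(X,Y)+\iota\big((\bar z^2-z)B(X,Y)\big).
\]
Set $\chi=e^{-i\theta/3}\dot z=\dot{\bar\zeta}+iy\bar\zeta$. As $2$-forms, $\bar R$ and $Q$ are of type $(1,1)$. Therefore
\begin{equation}\label{eq:curv}
\begin{aligned}
\rho^2R(\partial_r,\Phi X)&=\iota(\chi X),\\
\rho^2R(\Phi X,\Phi Y)&=\bar R(X,Y)+|\zeta|^2Q(X,Y)+\iota(\kappa B(X,Y)).
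\end{aligned}
\end{equation}
The $2$-form parts of $\bar R$ and $Q$ lie in $\su(3)\subset\mg_2$. By \eqref{eq:contr}, the contraction of the remaining terms with $n\lrcorner\varphi_0$ is zero, and their contraction with $X\lrcorner\varphi_0$ is $\iota((2\kappa-\chi)JX)$. So \eqref{eq:inst} is equivalent to $\chi=2\kappa$. The real and imaginary parts of this equation are the first two lines of \eqref{eq:ode}. The third line is the definition of $y$.

Suppose now that $\chi=2\kappa$. Where $\kappa\neq0$, the first line of \eqref{eq:curv} shows that the holonomy algebra contains $\iota(TN)$, which generates $\mg_2$. Moreover,
\begin{multline*}
R(\partial_r,\Phi X,\Phi Y,\Phi Z)-R(\Phi Y,\Phi Z,\partial_r,\Phi X)\\
=\rho^{-2}\Omega_-\big((\kappa-\bar\kappa)X,Y,Z\big)=2\rho^{-2}\,\Gamma\,\Omega_+(X,Y,Z).
\end{multline*}
This proves the last assertion.
\end{proof}

Conversely, a solution of \eqref{eq:ode} determines a structure \eqref{eq:phi}, up to scale, through $\dot\rho=x\rho$ and $\dot r=\rho$. We record some elementary properties of the system.

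It is invariant under $\theta\mapsto\theta+2\pi$ and under the two maps
\begin{equation}\label{eq:sym}
(x,y,\theta)(t)\mapsto(x,-y,-\theta)(t),\qquad (x,y,\theta)(t)\mapsto(-x,y,\pi-\theta)(-t).
\end{equation}
We call the second map the \emph{reversal}. The equilibria are the points $(0,0,\theta)$ and the points $(\cos j\pi,0,j\pi)$ with $j\in\mathbb Z$. We write
\[
P=(1,0,0),\qquad P_\pm=(-1,0,\pm\pi).
\]
The lines $\{y=0,\ \theta=j\pi\}$ are invariant. Consequently, along a solution with $y\not\equiv0$,
\begin{equation}\label{eq:simple}
\dot y=2x\sin\theta\neq0\quad\text{at every zero of }y,
\end{equation}
and the planes $\theta=j\pi$ can only be crossed transversally.

We shall use the functions
\begin{gather*}
F=x-\cos\theta,\qquad D=3y-\sin\theta,\qquad \Lambda=F^2-D(y+\sin\theta),\\
H=\cos\theta-\tfrac32x,\qquad E=x^2+y^2.
\end{gather*}
They satisfy $\Gamma=xD-yF$ and $\Lambda=\dot x+1-x^2$. Direct differentiation along \eqref{eq:ode} gives
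\begin{align}
\dot F&=2xF-yD,&\dot D&=-3(x+\cos\theta)D+3F\sin\theta,\label{eq:FD}\\
\dot\Gamma&=-(2x+4\cos\theta)\Gamma+2y\Lambda,&\dot\Lambda&=4x\Lambda+4(3y+2\sin\theta)\Gamma,\label{eq:GL}\\
\dot H&=3xH+\tfrac32x^2+\tfrac92y^2,&\dot E&=4x^3-12xy^2-4E\cos\theta.\label{eq:HE}
\end{align}
When $N=S^6$, planes tangent to the spheres have sectional curvature $(1-x^2)/\rho^2$, and planes containing $\partial_r$ have sectional curvature $-\dot x/\rho^2$. The difference is $\Lambda/\rho^2$.

\subsection{Smooth Extension over a Point}
In this subsection $N=S^6\subset\R^7$, with the $\rG_2$-invariant nearly K\"ahler structure induced by $\varphi_0$. Put $s=e^t$.

\begin{lm}\label{lm:pole}
The solutions of \eqref{eq:ode} tending to $P$ as $t\to-\infty$ form a family $\gamma_{u,v}$, with $(u,v)\in\R^2$. For small $s$ they are analytic in $(us,vs^2)$, with $x$ even in $s$ and $y,\theta$ odd in $s$. They satisfy
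\begin{equation}\label{eq:exp}
\begin{gathered}
\theta=us+O(s^3),\qquad y=\tfrac13us+O(s^3),\qquad F=vs^2+O(s^4),\\
\Lambda=\ell s^4+O(s^6),\qquad \Gamma=\tfrac2{33}u\ell s^5+O(s^7),\qquad\text{where }\ell=v\big(v-\tfrac49u^2\big).
\end{gathered}
\end{equation}
\end{lm}

\begin{proof}
The linearisation at $P$ has eigenvalues $1$, $2$ and $-6$. The unstable manifold $W$ is an analytic surface tangent to the plane $3y=\theta$. So $(\theta,F)$ are coordinates on $W$, and $D|_W$ vanishes to second order at $P$.

In these coordinates the flow on $W$ has linear part ${\rm diag}(1,2)$. The only resonant monomial is a term $\theta^2$ in $\dot F$, and by \eqref{eq:FD} this term is absent. By the Poincar\'e--Dulac theorem \cite[Chapter I]{IY}, there are analytic coordinates $a=\theta+\cdots$ and $b=F+\cdots$ on $W$ in which $\dot a=a$ and $\dot b=2b$. Averaging over the first symmetry in \eqref{eq:sym}, we may take $a$ odd and $b$ even in $\theta$. Subtracting a multiple of $a^2$, we may assume that $b$ has no $\theta^2$ term.

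Let $\gamma_{u,v}$ be the solution with $(a,b)=(us,vs^2)$. The parities and the first line of \eqref{eq:exp} follow. Next, \eqref{eq:FD} gives $D=\frac13uv\,s^3+O(s^5)$, from which we obtain the expansion of $\Lambda$. That of $\Gamma$ then follows from \eqref{eq:GL}.
\end{proof}

\begin{pro}\label{pro:close}
The $\rG_2$-structure defined by $\gamma_{u,v}$ extends smoothly over a point at $t=-\infty$. If, in addition, $\gamma_{u,v}$ tends to $P_+$ or $P_-$ as $t\to+\infty$, then it defines a smooth $\rG_2$-invariant $\rG_2$-structure on $S^7$.
\end{pro}

\begin{proof}
Regard $s$ as the norm of $p\in\R^7$. Then $\varphi_0=s^2\dd s\wedge\omega+s^3\Omega_+$, and the forms
\[
s^5\Omega_+=|p|^2\varphi_0-p^\flat\wedge(p\lrcorner\varphi_0),\qquad s^4\Omega_-=-p\lrcorner\psi_0
\]
are polynomial and vanish at the origin. Since $\dd r=\rho\,\dd s/s$, formula \eqref{eq:phi} reads
\[
\varphi=\Big(\frac\rho s\Big)^3\Big(\varphi_0+\frac{\cos\theta-1}{s^2}\,s^5\Omega_+-\frac{\sin\theta}{s}\,s^4\Omega_-\Big).
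\]
By Lemma \ref{lm:pole} and $\dot\rho=x\rho$, all three coefficients are analytic functions of $s^2$, and $\rho/s$ is positive at $s=0$. Hence $\varphi$ is a smooth $\rG_2$-structure near the origin.

The antipodal map of $S^6$ sends $(\omega,\Omega)$ to $(-\omega,-\bar\Omega)$. So pulling back \eqref{eq:phi} by $p\mapsto-p/|p|^2$ realises the reversal. Modulo $2\pi$ in $\theta$, the reversal takes $P_\pm$ to $P$. The first part therefore applies at the other end too. Two copies of $\R^7$ glued by this map form the standard $S^7$.
\end{proof}

\section{The Instanton Condition on the $7$-Sphere}\label{sec:sphere}

\subsection{The Shooting Family}
For $\sigma\in[0,1]$ let $\gamma_\sigma=\gamma_{1-\sigma,-\sigma}$, extended to its maximal interval of existence. By \eqref{eq:FD}, the curve $F=D=0$ is invariant, and on it $\dot\theta=\sin\theta$. The two endpoints of the family are thus explicit:
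\begin{equation}\label{eq:ends}
\gamma_0=\big(\cos\theta,\tfrac13\sin\theta,\theta\big)\ \text{ with }\ \theta=2\arctan\tfrac s2,\qquad \gamma_1=\Big(\frac1{1+s^2},0,0\Big).
\end{equation}
The first tends to $P_+$ and the second to the origin.

\begin{lm}\label{lm:H}
Let $0<\sigma<1$. Along $\gamma_\sigma$ we have $x<1$ at all times, and $H>0$ from some time on.
\end{lm}

\begin{proof}
By \eqref{eq:exp}, the five functions $x$, $y$, $-F$, $\Gamma$, $\Lambda$ are positive for $t\ll0$. Let $(-\infty,t_1)$ be the largest interval on which they all stay positive. There $\theta$ increases and $\cos\theta>x>0$, so $0<\theta<\pi/2$. If this were the whole interval of existence, Lemma \ref{lm:conv} would force $\theta$ to converge to a multiple of $\pi$, which is impossible. So one of the five functions vanishes at $t_1$.

The off-diagonal coefficients of the linear system \eqref{eq:GL} are positive before $t_1$. Hence $\Gamma(t_1)>0$ and $\Lambda(t_1)>0$. Suppose that $x(t_1)>0$. If $y(t_1)=0$, then $\dot y(t_1)>0$ by \eqref{eq:simple}, which is absurd. So $y(t_1)>0$ and $F(t_1)=0$. But then $D=\Gamma/x>0$ and $\dot F=-yD<0$ at $t_1$, which is absurd as well.

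Therefore $x(t_1)=0$ and $H(t_1)=\cos\theta(t_1)\geq0$. By \eqref{eq:HE} we have $H>0$ for $t>t_1$, and this implies $x<2/3$.
\end{proof}

Let $\Sigma$ be the slab $|\theta|<\pi$. For $\sigma\in[0,1)$, let $\nu(\sigma)\in\{0,1,\dots,\infty\}$ be the number of zeros of $y$ along $\gamma_\sigma$ before it first leaves $\Sigma$. If it never leaves, all zeros are counted. By \eqref{eq:exp} there are no zeros for $t\ll0$, locally uniformly in $\sigma$. By \eqref{eq:simple} all zeros are simple, so $\nu$ is lower semicontinuous.

Consider the following disjoint subsets of $[0,1]$:
\begin{align*}
\mathcal E&=\{\sigma:\gamma_\sigma\text{ leaves }\Sigma\},\\
\mathcal P&=\{\sigma:\gamma_\sigma\text{ stays in }\Sigma\text{ and tends to }P_+\text{ or }P_-\},\\
\mathcal C&=\{\sigma:\gamma_\sigma\text{ stays in }\Sigma\text{ and tends to some }(0,0,\theta_\infty)\text{ with }\cos\theta_\infty>0\}.
\end{align*}
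By \eqref{eq:ends} we have $0\in\mathcal P$, $\nu(0)=0$ and $1\in\mathcal C$.

\begin{lm}\label{lm:sets}
\begin{enumerate}
\item If $\sigma\notin\mathcal E\cup\mathcal P\cup\mathcal C$, then $\nu(\sigma)=\infty$.
\item The sets $\mathcal C$ and $\mathcal E$ are open in $[0,1]$, and $\nu$ is finite and locally constant on $\mathcal E$.
\item If $\bar\sigma\in\mathcal P$, then $\nu(\bar\sigma)<\infty$. Moreover, every $\sigma$ near $\bar\sigma$ lies in $\mathcal E\cup\mathcal P$ and satisfies $\nu(\sigma)\leq\nu(\bar\sigma)+1$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Let $0<\sigma<1$, and suppose that $\gamma_\sigma$ stays in $\Sigma$ and $\nu(\sigma)<\infty$. By Lemmas \ref{lm:H} and \ref{lm:conv}, it converges to an equilibrium with $\theta\in\{0,\pm\pi\}$ and $H\geq0$. Now $H=-\frac12$ at $P$, and $H=-1$ at $(0,0,\pm\pi)$. So the limit is the origin or $P_\pm$, and $\sigma\in\mathcal C\cup\mathcal P$.

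(2) The set $\mathcal C$ is open by Lemma \ref{lm:cyl}. The claims about $\mathcal E$ follow from continuous dependence, because $\partial\Sigma$ is crossed transversally and the zeros of $y$ are simple.

(3) We treat the limit $P_+$; the first symmetry in \eqref{eq:sym} gives the same argument for $P_-$. Let $\mathcal U$ be a neighbourhood of $P_+$ on which $x<0$ and $\theta>0$. By \eqref{eq:simple}, we have $\dot y<0$ at any zero of $y$ in $\mathcal U\cap\Sigma$. Thus an arc of a solution inside $\mathcal U\cap\Sigma$ contains at most one zero, after which $\theta$ decreases.

Choose $t_0$ such that $\gamma_{\bar\sigma}(t)\in\mathcal U$ for $t\geq t_0$. Since $\theta\to\pi$ from below, $\gamma_{\bar\sigma}$ has no zero of $y$ for $t\geq t_0$. Hence $\nu(\bar\sigma)$ is finite. For $\sigma$ near $\bar\sigma$, the solution $\gamma_\sigma$ stays in $\Sigma$ and has exactly $\nu(\bar\sigma)$ zeros up to time $t_0$.

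The equilibrium $P_+$ is hyperbolic, with eigenvalues $-1$, $-2$ and $6$. One branch of its unstable curve enters $\Sigma$, and the other enters $\theta>\pi$. Fix a point very near $P_+$ on each branch. By the Hartman--Grobman theorem, for $\sigma$ sufficiently near $\bar\sigma$, one of the following happens after time $t_0$:
\begin{itemize}
\item $\gamma_\sigma$ remains in $\mathcal U$ and converges to $P_+$;
\item $\gamma_\sigma$ remains in $\mathcal U$ until it comes as close as we wish to one of the two chosen points.
\end{itemize}
If $\gamma_\sigma$ leaves $\Sigma$ during this stage, or converges to $P_+$, we are done. Otherwise it comes close to the point on the inner branch. By Lemma \ref{lm:branch} and continuous dependence, it then reaches $\theta=-\pi$ with no further zero of $y$. In every case $\sigma\in\mathcal E\cup\mathcal P$, and at most one zero is added after $t_0$.
\end{proof}

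\begin{pro}\label{pro:exist}
For every $k\geq1$ there is $\sigma_k\in\mathcal P\cap(0,1)$ with $\nu(\sigma_k)=k$.
\end{pro}

\begin{proof}
By Lemma \ref{lm:sets}, the set $\mathcal E\cup\mathcal P$ is open. It contains $0$, and it is disjoint from the open set $\mathcal C$, which contains $1$. So its connected component containing $0$ is an interval $[0,\sigma_*)$ with $\sigma_*<1$, and $\sigma_*\notin\mathcal E\cup\mathcal P\cup\mathcal C$. Hence $\nu(\sigma_*)=\infty$. By lower semicontinuity, $\nu(\sigma)\to\infty$ as $\sigma\to\sigma_*$.

Define
\[
\sigma_k=\sup\{\sigma\in[0,\sigma_*):\nu(\sigma)\leq k\}.
\]
Then $\sigma_k<\sigma_*$ and $\nu(\sigma_k)\leq k$, while $\nu>k$ on $(\sigma_k,\sigma_*)$. So $\nu$ is not locally constant at $\sigma_k$, which means that $\sigma_k\in\mathcal P$. Part (3) of Lemma \ref{lm:sets} now forces $\nu(\sigma_k)=k$. Finally, $\sigma_k\neq0$ because $\nu(0)=0$.
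\end{proof}

\subsection{Proof of Theorem \ref{teo:main}}
Let $\varphi_k$ be the $\rG_2$-structure on $S^7$ defined by $\gamma_{\sigma_k}$ through Proposition \ref{pro:close}, and let $g_k$ be its metric. The identity $\dd\psi=4\tau_1\wedge\psi$, with $\tau_1$ closed, extends to the poles by continuity. So $\varphi_k$ is conformally coclosed, and its characteristic connection is smooth on $S^7$. By Proposition \ref{pro:ode} this connection is an instanton away from the poles, and hence everywhere.

Since $u>0>v$, formula \eqref{eq:exp} shows that $\Gamma>0$ and $\Lambda>0$ near the first pole. The first inequality gives (1) and (2), by Proposition \ref{pro:ode}. The metric is $\SO(7)$-invariant, so all planes at the pole have the same sectional curvature. This fails at nearby points because $\Lambda>0$, and (3) follows. By \eqref{eq:T} we have $\partial_r\lrcorner T=2\rho y\,\omega$, so (4) is the equality $\nu(\sigma_k)=k$.

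The identity component of the isometry group of $g_k$ contains $\SO(7)$ and is not transitive. Its orbits are therefore those of $\SO(7)$. It follows that a homothety between $g_k$ and $g_l$ maps orbits to orbits. If it takes $\varphi_k$ to a multiple of $\varphi_l$, then it preserves the torsion form up to a constant factor, and (4) gives $k=l$.

It remains to distinguish the metrics. The function $\Lambda/(1-x^2)^2$ is determined by the sectional curvatures and the radius $\rho$ of the orbits, and it is invariant under scaling. By \eqref{eq:exp}, its limit at the first pole is
\begin{equation}\label{eq:inv}
\frac{\ell}{(u^2-2v)^2}=\frac{w(w+\frac49)}{(1+2w)^2},\qquad w=\frac{\sigma}{(1-\sigma)^2}.
\end{equation}
This is a strictly increasing function of $\sigma\in(0,1)$. A metric has only two poles, so each homothety class contains at most two of the $g_k$.\qed

\begin{cor}
The manifold $S^1\times S^7$ carries infinitely many $\Spin(7)$-structures whose connection with skew-symmetric torsion is a $\Spin(7)$-instanton with curvature that is not pair symmetric.
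\end{cor}

\begin{proof}
Let $\eta$ be a unit $1$-form on $S^1$, and take $\eta\wedge\varphi_k+\star\varphi_k$. The product connection preserves this form and has skew-symmetric torsion. It is the only such connection \cite{Iv04}. Its curvature lies in $\mg_2\otimes\mg_2\subset\mathfrak{spin}(7)\otimes\mathfrak{spin}(7)$.
\end{proof}

\section{Examples and Complete Solutions}\label{sec:ex}

Several known instantons are solutions of \eqref{eq:ode}. All of them have $\Gamma\equiv0$.

\begin{ex}
The equilibria $(0,0,\theta)$ are the cylinders over $N$ with $\nabla=\bar\nabla$. The equilibrium $P$ is the torsion-free cone over $N$.
\end{ex}

\begin{ex}
The solution $\gamma_0$ has $\rho=\sin r$ and $\theta=r$. For $N=S^6$ it is the nearly parallel structure of the round sphere, with $T=\frac23\varphi$. The solution $\rho=\sin r$, $\theta=3r$ has $z\equiv1$. For $N=S^6$ it is the flat connection of \cite{AF}.
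\end{ex}

\begin{ex}
For $N=S^6$, the solution $\gamma_1$ gives the complete structure $(1+|p|^2)^{-3/2}\varphi_0$ on $\R^7$. Here $z=(1+|p|^2)^{-1}$, so the characteristic connection is the instanton of G\"unaydin and Nicolai \cite{GN}.
\end{ex}

\begin{proof}[Proof of Theorem \ref{teo:complete}]
Suppose that a solution tends to $(0,0,\theta_\infty)$ as $t\to\infty$, with $\cos\theta_\infty>0$. By Lemma \ref{lm:cyl} the convergence is exponential. Hence $\rho$ has a positive limit, and the corresponding end is complete and asymptotically cylindrical.

(1) The set $\mathcal C$ contains an interval $(1-\varepsilon,1)$. By Proposition \ref{pro:close}, each $\sigma$ in this interval defines a complete structure on $\R^7$. We have $\Gamma>0$ near the origin, so Proposition \ref{pro:ode} applies. As in the compact case, a homothety must fix the origin, and the invariant \eqref{eq:inv} distinguishes the members of the family.

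(2) Take a non-constant solution through a point of the surface $H=0$ close to $(0,0,\pi/2)$. These points form a punctured disc. By \eqref{eq:HE}, each solution meets the disc only once. Apply Lemma \ref{lm:centre} to the solution and to its reversal, noting that the reversal preserves $E$ and the surface $H=0$. This shows that both ends of $\R\times N$ are complete and asymptotically cylindrical.

By Lemma \ref{lm:cyl}, the function $y$ has a zero. At that zero $\Gamma=-x\sin\theta$, which does not vanish by \eqref{eq:simple}. So Proposition \ref{pro:ode} applies again.
\end{proof}

\begin{remark}
By \eqref{eq:HE}, the function $\rho^{-3}H$ is strictly increasing along non-constant solutions. Therefore the structures \eqref{eq:phi} give no characteristic instantons on $S^1\times N$ other than the quotients of cylinders.
\end{remark}

\section{Qualitative Properties of the Reduced System}\label{sec:ode}

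Throughout this section, solutions are those of \eqref{eq:ode}, taken on their maximal interval of existence.

\subsection{Convergence to Equilibria}

\begin{lm}\label{lm:cyl}
\begin{enumerate}
\item Let $\cos\theta_0>0$. Solutions starting sufficiently near $(0,0,\theta_0)$ remain in any prescribed neighbourhood of this point. They converge exponentially to an equilibrium $(0,0,\theta_\infty)$.
\item If a non-constant solution tends to $(0,0,\theta_\infty)$ with $\sin\theta_\infty\neq0$, then $y$ has infinitely many zeros.
\end{enumerate}
\end{lm}

\begin{proof}
Near $(0,0,\theta_0)$, formula \eqref{eq:HE} gives $\dot E\leq-2E\cos\theta_0$, and $|\dot\theta|\leq3\sqrt E$. This proves (1). For (2), note that
\[
\frac{\dd}{\dd t}\arg\zeta=\frac{x\dot y-y\dot x}{E}=2\sin\theta+O(\sqrt E).\qedhere
\]
\end{proof}

\begin{lm}\label{lm:conv}
Suppose that, for $t\geq t_0$, the function $x$ is bounded above, $\theta$ is bounded, and $y$ has finitely many zeros. Then the solution exists for all $t\geq t_0$ and converges to an equilibrium with $\theta\in\pi\mathbb Z$.
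\end{lm}

\begin{proof}
The function $\theta$ is bounded and eventually monotone, so $\int|y|\,\dd t<\infty$. Choose $C>0$ with $x\leq C$. Then
\[
x^3\leq2C^3-|x|^3,\qquad |x|^3\geq E^{3/2}-3|y|E,\qquad 2|x|y^2\leq|y|E.
\]
Substituting in \eqref{eq:HE}, we get
\[
\dot E\leq8C^3+4E-4E^{3/2}+18|y|E.
\]
Thus $\dot E\leq18|y|E$ whenever $E$ is large. By Gronwall's inequality $E$ is bounded, and so the solution exists for all $t\geq t_0$.

Let $\theta_\infty=\lim\theta$. The $\omega$-limit set is invariant and lies in the plane $\theta=\theta_\infty$. Hence $y=0$ on it, and then also $x\sin\theta_\infty=0$. If $\sin\theta_\infty\neq0$, the solution tends to $(0,0,\theta_\infty)$, contrary to Lemma \ref{lm:cyl}(2).

So $\theta_\infty\in\pi\mathbb Z$, and $\dot x=2x(x-\cos\theta_\infty)+o(1)$. For large $t$, any level of $x$ other than $0$ and $\cos\theta_\infty$ can be crossed in only one direction. Therefore $x$ converges, and the limit point is an equilibrium.
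\end{proof}

\subsection{The Unstable Curve of $P_+$}

\begin{lm}\label{lm:branch}
The branch of the unstable curve of $P_+$ that enters $\theta<\pi$ reaches $\theta=-\pi$, and $y<0$ along it until then.
\end{lm}

\begin{proof}
Put $K=-x$, $w=-y$ and $\eta=\pi-\theta$. The system becomes
\begin{align*}
\dot K&=-2K^2+2K\cos\eta+3w^2-2w\sin\eta,\\
\dot w&=3Kw+2K\sin\eta+2w\cos\eta,\\
\dot\eta&=3w.
\end{align*}
Comparing Taylor coefficients, the branch satisfies $w=2\eta+O(\eta^2)$ and $K=1+\frac12\eta^2+O(\eta^3)$. So it starts in the region
\[
\mathcal R=\{0<\eta<2\pi,\quad K>1,\quad w>2\sin(\eta/2)\}.
\]
We check that it can leave $\mathcal R$ only through $\eta=2\pi$. Suppose $0<\eta<2\pi$, $K\geq1$ and $w\geq2\sin(\eta/2)$. Then $|\sin\eta|<w$ and $2(1-\cos\eta)\leq w^2$. On the face $K=1$ we thus have
\[
\dot K=3w^2-2w\sin\eta-2(1-\cos\eta)>0.
\]
On the face $w=2\sin(\eta/2)$, writing $q=\cos(\eta/2)$, we have
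\[
\frac{\dd}{\dd t}\big(w-2\sin(\eta/2)\big)=w\big(K(3+2q)+2\cos\eta-3q\big)\geq w(4q^2-q+1)>0.
\]

Suppose that the branch never reaches $\eta=2\pi$. Then it stays in $\mathcal R$, and Lemma \ref{lm:conv} gives $w\to0$. As $\eta$ increases and $w>2\sin(\eta/2)$, this forces $\eta\to2\pi$. But in $\mathcal R$ we have $\dot w\geq w(K+2\cos\eta)$, which is positive for $\eta$ near $2\pi$. This contradicts $w\to0$.
\end{proof}

\subsection{Solutions near $(0,0,\pi/2)$}

\begin{lm}\label{lm:centre}
A non-constant solution starting on the surface $H=0$, sufficiently near $(0,0,\pi/2)$, converges as $t\to\infty$ to an equilibrium $(0,0,\theta_\infty)$ with $0<\theta_\infty<\pi/2$.
\end{lm}

\begin{proof}
We work in a small neighbourhood of $(0,0,\pi/2)$, on which $(x,y,H)$ are coordinates. By \eqref{eq:HE}, we have $H\geq0$ in forward time.

Let $G=\frac{y}{2\sin\theta}+\frac13\log\sin\theta$. From \eqref{eq:ode} we get $\dot G=x+O(E)$. So $\tilde H=e^{-3G}H$ satisfies
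\[
\frac{\dd\tilde H}{\dd t}=e^{-3G}\big(\tfrac32x^2+\tfrac92y^2+O(EH)\big),
\]
which lies between $E$ and $5E$ if the neighbourhood is small.

Next, we have
\[
\dot E=-4HE-2x^3-18xy^2,\qquad (\dot x,\dot y)=(-2y,2x)+O(E+H\sqrt E).
\]
Hence $\tilde E=E+x^2y+\frac{11}3y^3$ satisfies
\[
\frac{\dd\tilde E}{\dd t}=-4HE+O(E^2+HE^{3/2})\leq-3HE+CE^2.
\]
The functions $\tilde E$ and $\tilde H$ are comparable to $E$ and $H$. Using $\tilde H$ as the independent variable, we obtain $\dd\tilde E/\dd\tilde H\leq-c\tilde H+C'\tilde E$ for some constants $c,C'>0$. Since $\tilde H$ is bounded on the neighbourhood, Gronwall's inequality gives
\[
\tilde E+\tilde H^2\leq C''\tilde E(0)
\]
for as long as the solution remains there. If $E(0)$ is small, the solution therefore never leaves.

It follows that $\tilde H$ increases to a positive limit and that $\int E\,\dd t<\infty$. As $\dot E$ is bounded, $E\to0$. On the line $E=0$ we have $\tilde H=\cot\theta$, so $\theta$ converges to a limit in $(0,\pi/2)$.
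\end{proof}

\end{document}
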